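\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{quest}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{rk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}

\title{Commensurators of Nagao type lattices:\\ a short proof of density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. Abramenko and B. R\'emy proved that the commensurator of a tree lattice of directly
split Nagao type contains a dense subgroup of the group of level-preserving automorphisms.
Their proof relies on Y. Liu's density theorem for uniform tree lattices.
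We give a short direct proof. The tree is tiled by horoballs and by copies of a large finite
subtree, and each symmetry of this subtree extends to an automorphism normalizing a subgroup
of finite index. Root groups need not commute in this argument, so it applies to all thick
locally finite Moufang twin trees.
\end{abstract}

\maketitle

\section*{Introduction}

Let $T$ be a locally finite tree, and give $G:=\Aut(T)$ the topology of pointwise
convergence on vertices. The \emph{commensurator} $C(\Gamma)$ of a lattice $\Gamma<G$
consists of the $g\in G$ for which $\Gamma\cap g\Gamma g^{-1}$ has finite index in both
$\Gamma$ and $g\Gamma g^{-1}$. In view of G.A. Margulis' criterion for lattices in semisimple
groups \cite[Chapter IX]{Mar}, density of $C(\Gamma)$ serves as a substitute for
arithmeticity. It holds for all uniform tree lattices, by a theorem of Y. Liu \cite{Liu}, but
it can fail for non-uniform ones \cite[Chapter 10]{BL}. Non-uniform lattices with dense
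commensurator were found by M. Burger and Sh. Mozes \cite[Section 8.3]{BM}, and Mozes showed
that ${\rm PSL}_2({\bf F}_p[t^{-1}])$ is another one \cite{Moz}.

These examples are of \emph{Nagao type}. In particular they have a ray as fundamental domain,
and projecting onto the ray gives each vertex a \emph{level}. Let $L$ be the group of all
automorphisms of $T$ which preserve levels.

\begin{quest}
For which lattices $\Gamma$ of Nagao type is $C(\Gamma)\cap L$ dense in $L$?
\end{quest}

The main theorem of P. Abramenko and B. R\'emy \cite[Theorem 4]{AR} says that this is so for
all lattices of \emph{directly split} Nagao type. The purpose of this paper is to give a short
proof of that theorem. The proof uses only a consequence of direct splitting, namely that each
edge group of the ray has a complement in the union of the edge groups. We call such lattices
\emph{complemented}; precise definitions are in Section \ref{s-nagao}.

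\begin{theorem}\label{th-main}
Let $\Gamma$ be a lattice of directly split Nagao type or, more generally, a complemented
lattice of Nagao type. Then $C(\Gamma)\cap L$ is dense in $L$.
\end{theorem}

The proof in \cite{AR} develops the method of \cite{BM}. It cuts the tree at a high level,
applies Liu's theorem to a uniform lattice acting on one of the resulting infinite subtrees,
builds a canonical extension of automorphisms of that subtree to $T$, and then shows that the
extension takes commensurating elements to commensurating elements.

We use no theorem on uniform lattices. We take a large \emph{finite} subtree $K$ such that the
level goes up along every edge leaving $K$. Behind each of these edges lies a horoball, and a
subgroup of $\Gamma$ permutes the edges leaving that horoball simply transitively. These
subgroups generate their free product $\Delta$, which has finite index in $\Gamma$. An element
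of $L$ stabilizing $K$ permutes the horoballs. The corresponding permutation of the free
factors is realized by an automorphism of $T$, given by the explicit formula (\ref{eq-h}),
and this automorphism normalizes $\Delta$. The only tools are the description of $T$ by
Bass--Serre theory and the fact that a tree has no non-trivial connected covering.

The idea of passing to a finite index subgroup with a large and symmetric fundamental domain
is not new. A. Kubena and A. Thomas \cite{KT} used it, through their unfoldings of complexes
of groups, to prove density of the commensurator of the standard uniform lattice of a
right-angled building, a result also due to F. Haglund \cite{Hag}. The underlying reflection
trick is familiar from P. Scott's work \cite{Sco}, and our Lemma \ref{lem-tiling} is a tree
version of Poincar\'e's polygon theorem. What we add is that the idea works for the
non-uniform lattice itself, with infinite groups acting on horoballs in the role of the
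reflections.

We also give complete proofs of the two consequences drawn in \cite[Theorems 5 and 7]{AR}.
Write $G^\circ$ for the group of automorphisms preserving the two types of vertices of $T$.

\begin{theorem}\label{th-full}
Let $\Gamma$ be as in Theorem \ref{th-main}. If $T$ is not biregular, then $C(\Gamma)$ is dense
in $G$. If $T$ is biregular and $C(\Gamma)\not\subseteq L$, then the closure of $C(\Gamma)$
contains $G^\circ$.
\end{theorem}

The second consequence concerns twin trees. In \cite{AR} it is proved under an assumption
called (Comm), that the root groups of distinct prenilpotent roots commute, and the authors
point out that it would be desirable to remove this assumption. Our proof does not need it.

\begin{theorem}\label{th-twin}
Let $(T_+,T_-)$ be a thick locally finite Moufang twin tree, and let $\Gamma$ be the stabilizer
of a vertex of $T_-$ in the group generated by the root groups. Then the closure of the
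commensurator of $\Gamma$ in $G=\Aut(T_+)$ contains $G^\circ$. It is all of $G$ if $T_+$ is not
regular, or if some automorphism of the twin tree exchanges the types.
\end{theorem}

Section \ref{s-nagao} contains the definitions and one lemma on horoballs. Theorem
\ref{th-main} is proved in \ref{ss-tiling}--\ref{ss-density}, and Theorem \ref{th-full} in
\ref{ss-between}. Section \ref{s-twin} is devoted to Theorem \ref{th-twin} and to examples.

\section{Nagao type lattices and their horoballs}\label{s-nagao}

\subsection{Levels}

We recall the setting of \cite[Chapter 10]{BL} and \cite{AR}.

\begin{notation}
Let $\Gamma_0$ and $\Gamma_1\leq\Gamma_2\leq\cdots$ be finite groups, and let $H_0$ be a common
subgroup of $\Gamma_0$ and $\Gamma_1$. Put $H_i:=\Gamma_i$ for $i>0$. We assume that the numbers
$q_0:=[\Gamma_0:H_0]-1$ and $q_i:=[\Gamma_i:H_{i-1}]$, $i>0$, are all at least $2$. Consider a
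ray with vertices $x_0,x_1,\dots$ and edges $e_i=\{x_i,x_{i+1}\}$, with vertex groups
$\Gamma_i$ and edge groups $H_i$. Let $\Gamma$ be the fundamental group of this ray of groups
and $T$ its Bass--Serre tree.
\end{notation}

Thus the ray is a fundamental domain for $\Gamma$ in $T$, and the stabilizers of $x_i$ and
$e_i$ are $\Gamma_i$ and $H_i$ \cite[I.4]{Ser}. The action has finite kernel. The image of
$\Gamma$ in $G$ is called a \emph{lattice of Nagao type}, and $C(\Gamma)$ denotes the
commensurator of this image.

The \emph{level} of a vertex $x\in\Gamma.x_i$ is $\ell(x):=i$, and
$L:=\{g\in G\mid \ell\circ g=\ell\}$. The levels of adjacent vertices differ by $1$, so each
edge has a \emph{lower} and an \emph{upper} end. The following is immediate from the
construction.

\begin{fact}\label{fact-local}
The $q_0+1$ neighbors of $x_0$ form the orbit $\Gamma_0.x_1$. For $i>0$, the vertex $x_i$ has
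one upper neighbor $x_{i+1}$, and its $q_i$ lower neighbors form the orbit $\Gamma_i.x_{i-1}$.
\qed
\end{fact}

\subsection{Direct splittings and complements}

Put $P:=\bigcup_{i>0}\Gamma_i$. This group contains every $H_m$.

\begin{definition}\label{def-split}
(a) The lattice $\Gamma$ is of \emph{directly split Nagao type} \cite{AR} if there are subgroups
$U_j\leq\Gamma_j$, $j>0$, normalized by $H_0$, with
$\Gamma_i=H_0\ltimes(U_1\times\cdots\times U_i)$ for every $i>0$.

(b) It is \emph{complemented} if for every $m\geq0$ there is a subgroup $W_m\leq P$ with
$P=W_mH_m$ and $W_m\cap H_m=\{1\}$.
\end{definition}

Condition (a) implies (b): take $W_m=\bigoplus_{j>m}U_j$. Until the end of Section
\ref{s-proof} we assume (b) and fix the groups $W_m$.

\subsection{Horoballs}

We say that an edge \emph{leaves} a subtree if exactly one of its ends belongs to that subtree.
For $m\geq0$, the \emph{horoball} $B_m$ is the union of the rays $p.(x_{m+1},x_{m+2},\dots)$,
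$p\in P$. All its vertices have level greater than $m$.

\begin{lemma}\label{lem-horoball}
The horoball $B_m$ is a subtree, and $e_m$ leaves it. The group $W_m$ stabilizes $B_m$ and acts
simply transitively on the set of edges leaving it.
\end{lemma}

\begin{proof}
Each $p\in P$ fixes $x_j$ for large $j$, so $B_m$ is connected. It is clearly $P$-invariant.
By Fact \ref{fact-local}, all neighbors of $x_j$ lie in $B_m$ if $j>m+1$, and the neighbors of
$x_{m+1}$ outside $B_m$ form the orbit $\Gamma_{m+1}.x_m$. So the edges leaving $B_m$ form the
orbit $P.e_m\simeq P/H_m$, on which the complement $W_m$ acts simply transitively.
\end{proof}

Every edge $e$ is a $\Gamma$-translate of exactly one $e_m$. We choose $\gamma_e\in\Gamma$ with
$e=\gamma_e.e_m$, and put
\[
B_e:=\gamma_e.B_m,\qquad W_e:=\gamma_eW_m\gamma_e^{-1}.
\]
Then $B_e$ contains the upper end of $e$ but not its lower end, and $W_e$ permutes the edges
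leaving $B_e$ simply transitively.

\section{Proof of the density theorem}\label{s-proof}

\subsection{Tiling the tree}\label{ss-tiling}

Let $K$ be a finite subtree such that every edge leaving $K$ has its lower end in $K$. We call
such a subtree a \emph{core}. Let $E$ be the set of edges leaving $K$, and form the abstract
free product
\[
\Delta:=\mathop{\ast}_{e\in E}W_e .
\]
It acts on $T$ through the natural homomorphism $\Delta\to\Gamma$. We consider two families of
labelled subtrees of $T$, which we call \emph{tiles}:
\begin{itemize}
\item for each $\delta\in\Delta$, the subtree $\delta.K$, with label $\delta$;
\item for each $e\in E$ and each coset $\delta W_e\in\Delta/W_e$, the subtree $\delta.B_e$, with
label $(e,\delta W_e)$.
\end{itemize}

\begin{lemma}\label{lem-tiling}
{\rm (i)} Tiles with different labels are disjoint, and every vertex lies in a tile. The map
$(\delta,e)\mapsto\delta.e$ is a bijection from $\Delta\times E$ onto the set of edges lying in
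no tile.

{\rm (ii)} The group $\Delta$ embeds in $\Gamma$ as a subgroup of finite index.
\end{lemma}

\begin{proof}
(i) Take disjoint copies of the tiles, one for each label. For each
$(\delta,e)\in\Delta\times E$ add a copy of the edge $\delta.e$, attaching its lower end to the
corresponding vertex of the tile labelled $\delta$, and its upper end to the corresponding
vertex of the tile labelled $(e,\delta W_e)$. We obtain a graph $X$, with a map $\pi:X\to T$
sending each copy to its original. Assertion (i) says that $\pi$ is an isomorphism.

The edges attached to the tile labelled $\delta$ are indexed by the pairs $(\delta,e)$,
$e\in E$. Those attached to the tile labelled $(e,\delta W_e)$ are indexed by the pairs
$(\delta w,e)$, $w\in W_e$. In both cases $\pi$ maps them bijectively onto the edges of $T$
leaving the tile: in the first case by the definition of $E$, in the second by Lemma
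\ref{lem-horoball}. Hence $\pi$ is a covering map.

For $w\in W_e$, the tiles labelled $\delta$ and $\delta w$ are both joined to the tile labelled
$(e,\delta W_e)$. Since the $W_e$ generate $\Delta$, the graph $X$ is connected. As $T$ is a
tree, $\pi$ is an isomorphism.

(ii) By (i), $\delta.K\neq K$ for $\delta\neq1$, so $\Delta\to\Gamma$ is injective. Horoballs
contain no vertex of level $0$, so $\Gamma.x_0\subseteq\Delta.K$. Thus $\Delta$ has finitely
many orbits on $\Gamma/\Gamma_0$. Since $\Gamma_0$ is finite, so is $[\Gamma:\Delta]$.
\end{proof}

\subsection{Extending the symmetries of a core}

\begin{prop}\label{prop-extension}
Let $g\in L$ stabilize the core $K$. Then some $h\in L$ agrees with $g$ on $K$ and normalizes
$\Delta$. In particular $h\in C(\Gamma)$.
\end{prop}

\begin{proof}
The element $g$ permutes $E$, and $e$ and $g.e$ are $\Gamma$-translates of the same $e_m$. So
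$t_e:=\gamma_{g.e}\gamma_e^{-1}\in\Gamma$ agrees with $g$ on both ends of $e$, maps $B_e$ onto
$B_{g.e}$, and conjugates $W_e$ onto $W_{g.e}$. As $\Delta$ is the free product of the $W_e$,
it has an automorphism $\theta$ with $\theta(w)=t_ewt_e^{-1}$ for $e\in E$ and $w\in W_e$. For
$\delta\in\Delta$, we put
\begin{equation}\label{eq-h}
h(\delta.x):=
\begin{cases}
\theta(\delta)\,g.x & \text{if } x\in K,\\
\theta(\delta)\,t_e.x & \text{if } x\in B_e,\ e\in E.
\end{cases}
\end{equation}
By Lemma \ref{lem-tiling}, every vertex can be written as $\delta.x$ in this way. The only
ambiguity is that, in the second case, $(\delta,x)$ may be replaced by $(\delta w,w^{-1}.x)$
with $w\in W_e$. This does not change the value, because $\theta(w)t_e=t_ew$.

The map $h$ permutes the tiles, and it maps each tile onto its image by a level-preserving
isomorphism. It also permutes the remaining edges, since it sends $\delta.e$ to
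$\theta(\delta).(g.e)$. Hence $h\in L$. By (\ref{eq-h}), $h$ agrees with $g$ on $K$, and
$h\delta h^{-1}=\theta(\delta)$ in $G$ for all $\delta\in\Delta$. Finally $h\in C(\Gamma)$
because $\Delta$ has finite index in $\Gamma$.
\end{proof}

\subsection{Density}\label{ss-density}

\begin{proof}[Proof of Theorem \ref{th-main}]
Given $g\in L$ and $n\geq0$, we need an element of $C(\Gamma)\cap L$ which agrees with $g$ on
the ball of radius $n$ about $x_0$. As $\Gamma$ is transitive on the vertices of level $0$, we
may assume that $g$ fixes $x_0$. Let $K_n$ be spanned by the vertices $x$ with
\[
d(x_0,x)+\ell(x)\leq 2n .
\]
Along a geodesic issuing from $x_0$, the left-hand side increases by $2$ at each step up and is
unchanged at each step down. So $K_n$ is a finite subtree which can only be left by a step up,
that is, a core. It is stabilized by $g$, and it contains the ball of radius $n$ because
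$\ell(x)\leq d(x_0,x)$. Proposition \ref{prop-extension} provides the required element.
\end{proof}

\begin{rk}
The map $g\mapsto h$ defined by (\ref{eq-h}) is a homomorphism on $\Stab_L(K)$, and $h$ depends
only on the action of $g$ on $K$ and $E$. So these elements $h$ form a finite group normalizing
$\Delta$. For $K=K_0=\{x_0\}$ in the directly split case, $\Delta$ is the finite index subgroup
used throughout \cite{AR}.
\end{rk}

\subsection{Closed groups containing $L$}\label{ss-between}

The next statement is essentially contained in \cite[Section 1.1]{AR}. The second half of its
proof is the argument given there, which goes back to \cite{Moz}.

\begin{prop}\label{prop-maximal}
If a closed subgroup $F$ of $G$ contains $L$ properly, then $T$ is biregular and
$F\supseteq G^\circ$.
\end{prop}

\begin{proof}
Pick $f\in F\setminus L$. The functions $\ell$ and $\ell\circ f$ are different and both have
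minimum $0$, so their difference is not constant. Hence there are adjacent vertices $x,y$ with
$\ell(x)<\ell(y)$ and $\ell(f.x)>\ell(f.y)$.

We claim that $\Stab_F(x)$ is transitive on the neighbors of $x$. By Fact \ref{fact-local}, this
holds if $\ell(x)=0$, and otherwise it suffices to show that $\Stab_F(x)$ moves the upper
neighbor $y$. It does, because $\Stab_F(f.x)$ moves the lower neighbor $f.y$ of $f.x$. The same
argument, applied to $f^{-1}$ and the pair $f.y,f.x$, proves the claim for $f.y$ and hence for
$y$. Since $T$ is connected, $\langle\Stab_F(x),\Stab_F(y)\rangle\leq F\cap G^\circ$ is
transitive on edges. In particular $T$ is biregular.

Now let $g\in G^\circ$ and let $S$ be a ball of radius $r>0$. Take a terminal vertex $u$ of $S$,
its neighbor $v$ in $S$, and $n\geq2r$ such that $x_n$ has the type of $u$. Choose
$f_1,f_2\in F$ sending $(u,v)$ and $(g.u,g.v)$, respectively, to $(x_n,x_{n-1})$. By Fact
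\ref{fact-local}, a geodesic which starts downwards keeps going down until it reaches level $0$.
So $\ell=n-d(x_n,\cdot)$ on both $f_1.S$ and $f_2g.S$, and $f_2gf_1^{-1}$ preserves levels on
$f_1.S$. The number of neighbors of each level of a vertex depends only on the level of that
vertex. The restriction of $f_2gf_1^{-1}$ to $f_1.S$ therefore extends, one star at a time, to
some $g'\in L$. Then $f_2^{-1}g'f_1\in F$ agrees with $g$ on $S$. As $F$ is closed, $g\in F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-full}]
By Theorem \ref{th-main}, the closure of $C(\Gamma)$ contains $L$. If $T$ is not biregular,
Proposition \ref{prop-maximal} with $F=G$ shows that $L=G$. If $C(\Gamma)\not\subseteq L$, apply
the proposition to the closure of $C(\Gamma)$.
\end{proof}

\section{Application to Moufang twin trees}\label{s-twin}

\subsection{Twin trees and root groups}

We recall what we need from M. Ronan and J. Tits \cite{RT}; see also \cite[Chapter 8]{AB}.
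A \emph{twin tree} is a pair of trees $T_+,T_-$ with a symmetric \emph{codistance}
$d^*(x,y)\in{\bf N}$, defined for vertices $x,y$ in different trees. The axiom is that
$d^*(x,y')=d^*(x,y)\pm1$ for every neighbor $y'$ of $y$, and that the sign $+$ occurs for exactly
one $y'$ when $d^*(x,y)>0$. We assume that the trees are locally finite and \emph{thick}, that
is, all degrees are at least $3$. Let $A$ be the group of pairs in $\Aut(T_+)\times\Aut(T_-)$
preserving $d^*$.

A \emph{twin apartment} is a pair of lines $(x_i)_{i\in{\bf Z}}$ in $T_+$ and
$(y_i)_{i\in{\bf Z}}$ in $T_-$ with $d^*(x_i,y_j)=|i-j|$. Every vertex lies in one. We fix a twin
apartment. Its edges $\{x_i,x_{i+1}\}$ and $\{y_i,y_{i+1}\}$ are said to be \emph{opposite}. The
rigidity theorem \cite[Theorem 4.1]{RT} states:
\begin{enumerate}
\item[(R)] An element of $A$ is trivial if it fixes two opposite edges, and all edges meeting one
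given edge of the two.
\end{enumerate}

The \emph{root group} $U_j$ consists of the elements of $A$ which fix all $x_i$ with $i>j$, all
$y_i$ with $i<j$, and all neighbors of these vertices. The root group $U_j'$ is defined by
reversing the two inequalities. We use the \emph{Moufang condition} in its standard local form,
which is independent of the twin apartment \cite[\S4]{RT}:
\begin{enumerate}
\item[(M)] For every $j$, the group $U_j$ is transitive on the neighbors of $x_j$ other than
$x_{j+1}$, and $U_j'$ is transitive on those other than $x_{j-1}$.
\end{enumerate}
Let $\Lambda\leq A$ be generated by the root groups, and put $\Gamma:=\Stab_\Lambda(y_0)$.

\subsection{The stabilizer of a vertex is complemented}

The facts in the next proposition are known: see \cite[Section 3.3]{AR} and, for the
complements, a remark in \cite[Section 1.3]{AR}. We derive them directly from (R) and (M).

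\begin{prop}\label{prop-twin}
{\rm (i)} The group $\Gamma$ acts on $T_+$ as a complemented lattice of Nagao type, with level
function $\ell=d^*(\cdot,y_0)$.

{\rm (ii)} The image of $A$ in $\Aut(T_+)$ is contained in $C(\Gamma)$, but not in $L$.
\end{prop}

\begin{proof}
(i) The function $\ell=d^*(\cdot,y_0)$ is $\Gamma$-invariant, and $\ell(x_j)=j$ for $j\geq0$.
The group $\Gamma$ contains $U_0'$ and all $U_j$ with $j\geq0$. By (M) and thickness,
$\langle U_0,U_0'\rangle$ is transitive on the neighbors of $x_0$. For $j>0$, the group $U_j$ is
transitive on the lower neighbors of $x_j$, and $\Gamma_j:=\Stab_\Gamma(x_j)$ fixes the unique
upper neighbor $x_{j+1}$. Since $T_+$ is connected, the ray $(x_j)_{j\geq0}$ is a fundamental
domain. By (R), the stabilizer of $x_0$ and $y_0$ in $A$ acts faithfully on the vertices at
distance at most $2$ from $x_0$ or $y_0$, so it is finite. By local finiteness all $\Gamma_j$ are
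finite. Hence $\Gamma$ is of Nagao type \cite[I.4.5, Theorem 10]{Ser}, and we may use the
notation $H_m$, $P$ of Section \ref{s-nagao}.

Put $W_m:=\langle U_j\mid j>m\rangle\leq P$. By (M) we have $\Gamma_j=U_jH_{j-1}$ for $j>0$. So
$\Gamma_j=U_j\cdots U_{m+1}H_m$ for $j>m$, and $P=W_mH_m$. Let $w\in W_m\cap H_m$. As an element
of $W_m$, it fixes $y_{m-1}$, $y_m$ and all their neighbors. As an element of $H_m$, it fixes
$x_m$. It then fixes $x_{m-1}$, the only neighbor of $x_m$ at codistance $2$ from $y_{m+1}$. By
(R), $w=1$.

(ii) The group $\Stab_A(y_0)$ preserves $\ell$, so $x_0$ has the same orbit under this group as
under $\Gamma$. We saw that the stabilizer of $x_0$ in it is finite. Hence $\Gamma$ has finite
index in $\Stab_A(y_0)$. Since $T_-$ is locally finite, the stabilizers in $A$ of any two of its
vertices are commensurable. Therefore $A$ commensurates $\Gamma$. Finally, by (M) and thickness,
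some element of $U_1'$ sends $x_2$ to a neighbor of $x_1$ different from $x_2$, and such a
neighbor has level $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-twin}]
By Proposition \ref{prop-twin} and Theorem \ref{th-main}, the closure of $C(\Gamma)$ contains $L$
properly. By Proposition \ref{prop-maximal} it contains $G^\circ$. If $T_+$ is not regular, then
$G=G^\circ$. In any case $[G:G^\circ]\leq2$, and $C(\Gamma)$ contains the image of $A$, which
gives the last assertion.
\end{proof}

\subsection{Examples}

\begin{example}
For $\Lambda={\rm PSL}_2({\bf F}_q[t,t^{-1}])$ we get $\Gamma={\rm PSL}_2({\bf F}_q[t^{-1}])$
\cite[\S2]{RT}. The matrix ${\rm diag}(t,1)$ exchanges the types, so $C(\Gamma)$ is dense in the
automorphism group of the $(q+1)$-regular tree, as shown in \cite{Moz} for $q$ prime and in
\cite{AR} in general. For $q=2$, the core $K_1$ has seven vertices and nine edges leave it. The
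group $\Delta$ is then a free product of six conjugates of $W_0$ and three conjugates of $W_1$,
and has index $24$ in $\Gamma$.
\end{example}

\begin{example}
Condition (Comm) fails for the twin tree of ${\rm SU}_3({\bf F}_q[t,t^{-1}])$
\cite[Section 3.4]{AR}. It also fails for the Kac--Moody groups over ${\bf F}_q$ with Cartan
matrix $\left(\begin{smallmatrix}2&-m\\-1&2\end{smallmatrix}\right)$, $m>4$, whose commutation
relations are listed in \cite{CR}. Theorem \ref{th-twin} applies to both families, and as far as
we know it is new for them. In the unitary case the degrees are $q+1$ and $q^3+1$, so the
commensurator is dense in the full automorphism group.
\end{example}

\begin{thebibliography}{Moz}

\bibitem[AB]{AB} P. Abramenko and K.S. Brown, \emph{Buildings: theory and applications},
Graduate Texts in Math. 248, Springer, 2008.

\bibitem[AR]{AR} P. Abramenko and B. R\'emy, \emph{Commensurators of some non-uniform tree
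lattices and Moufang twin trees}, in: Essays in geometric group theory, Ramanujan Math. Soc.
Lect. Notes Ser. 9 (2009), 79--104. We follow the numbering of arXiv:math/0402299.

\bibitem[BL]{BL} H. Bass and A. Lubotzky, \emph{Tree lattices}, Progress in Math. 176,
Birkh\"auser, 2001.

\bibitem[BM]{BM} M. Burger and Sh. Mozes, \emph{${\rm CAT}(-1)$-spaces, divergence groups and
their commensurators}, J. Amer. Math. Soc. 9 (1996), 57--93.

\bibitem[CR]{CR} P.-E. Caprace and B. R\'emy, \emph{Simplicity of twin tree lattices with
non-trivial commutation relations}, arXiv:1209.5372.

\bibitem[Hag]{Hag} F. Haglund, \emph{Finite index subgroups of graph products}, Geom. Dedicata
135 (2008), 167--209.

\bibitem[KT]{KT} A. Kubena and A. Thomas, \emph{Density of commensurators for uniform lattices of
right-angled buildings}, J. Group Theory 15 (2012), 565--611; arXiv:0812.2280.

\bibitem[Liu]{Liu} Y. Liu, \emph{Density of the commensurability groups of uniform tree
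lattices}, J. Algebra 165 (1994), 346--359.

\bibitem[Mar]{Mar} G.A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer,
1991.

\bibitem[Moz]{Moz} Sh. Mozes, \emph{Trees, lattices and commensurators}, in: Algebra, $K$-theory,
groups, and education, Contemp. Math. 243 (1999), 145--151.

\bibitem[RT]{RT} M.A. Ronan and J. Tits, \emph{Twin trees I}, Invent. Math. 116 (1994), 463--479.

\bibitem[Sco]{Sco} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London
Math. Soc. (2) 17 (1978), 555--565.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
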